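# A short computation of the cohomology of the space of nonsingular plane quintics

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $V\cong\mathbb C^{21}$ be the space of quintic forms in three variables. For $f\in V$, let $\operatorname{Sing}f\subset\mathbb P^2$ be the zero set of the gradient of $f$. Put $U=\{f\in V:\operatorname{Sing}f=\varnothing\}$.

**Theorem** (Gorinov [Go]). *With rational, and hence with real, coefficients, the Poincaré polynomial of $U$ is $(1+t)(1+t^3)(1+t^5)$.*

**Previous work.** Vassiliev [Va] treated plane curves of degree at most four by resolving the discriminant. Gorinov modified this method to prove the theorem. In its arXiv version, his proof builds a conical resolution from 42 families of finite and infinite subsets of the plane, verifies eight axioms for them, and computes their contributions. The hardest two, with eight and nine points, need several nested spectral sequences and monodromy calculations.

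The method was developed further in [To1] and [BG], and applied to quintics with one singular point in [Zh]. The stability theorem of [To2] covers only cohomological degrees below three for quintics. I know of no earlier proof of the full theorem other than Gorinov's.

**What is new.** We keep Vassiliev's idea of inclusion–exclusion over singular points and simplify the proof in three ways.

1. Only finite subsets of the plane occur. No conical resolution is built, and infinite singular sets need no cohomological calculation.
2. Only sets along which unexpectedly many quintics are singular have to be classified. A count on the components of a quintic puts them into three types. One argument disposes of the first two types.
3. The eight-point and nine-point families are settled together, by computing the sign of one involution.

The spectral sequence in Lemma 1 is a form of the alternating spectral sequence of Goryunov and Mond [GM]. Related versions are used for stable cohomology in [Ba] and [DH]. The use of the vanishing (2) below along lines and conics goes back to [Va]. Lemma 2 is an elementary case of known regularity bounds for powers of ideals [Ch]. All three are proved here.

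We assume only Bézout's theorem, the bound $\binom{n-1}{2}$ for the number of singular points of an irreducible plane curve of degree $n$, and textbook topology and sheaf cohomology [Iv]. Coefficients are rational throughout.

## 2. Reduction to a vanishing statement

Let $B_k(Y)$ be the space of $k$-element subsets of $Y$, and put $B_k=B_k(\mathbb P^2)$. The *sign system* $\varepsilon$ on $B_k(Y)$ is the rank one local system with stalk $\Lambda^k\mathbb Q^Z$ at $Z$. Call a variety $S$ mapping to $B_k(Y)$ **null** if $H_c^*(S;\varepsilon)=0$. The long exact sequence, the Leray spectral sequence with compact supports, and the transfer give three rules.

* **(N1)** If $S'\subset S$ is closed and two of $S$, $S'$, $S\setminus S'$ are null, so is the third.
* **(N2)** If a continuous map from $S$ to a variety has null fibres, then $S$ is null.
* **(N3)** If a finite covering space of $S$ is null, so is $S$.

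Write "alt" for the part on which the symmetric group $\mathfrak S_k$ acts by the sign character. Let $X$ be an $\mathfrak S_k$-invariant subvariety of $Y^k$ or of $V\times Y^k$, and let $X^\circ$ be the locus where the $k$ points are distinct. Each point outside $X^\circ$ is fixed by a transposition. So the alternating part of the direct image of $\mathbb Q$ on $X/\mathfrak S_k$ is $\varepsilon$ extended by zero, and

$$H_c^*(X)^{\rm alt}=H_c^*(X^\circ/\mathfrak S_k;\varepsilon).\tag{1}$$

For $Y=\mathbb C,\mathbb P^1,\mathbb P^2$, the Künneth formula now gives $H_c^*(B_k(Y);\varepsilon)=\Lambda^kH_c^*(Y)$. In particular,

$$B_k(\mathbb C)\ (k\ge2),\qquad B_k(\mathbb P^1)\ (k\ge3),\qquad B_k(\mathbb P^2)\ (k\ge4)\qquad\text{are null.}\tag{2}$$

Put $X_k=\{(f,p_1,\dots,p_k)\in V\times(\mathbb P^2)^k: p_i\in\operatorname{Sing}f\}$, with $X_0=V$. The projections $\pi_k:X_k\to V$ are proper.

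**Lemma 1.** *There is a first quadrant spectral sequence $E_1^{k,q}=H_c^q(X_k)^{\rm alt}\Rightarrow H_c^{k+q}(U)$.*

*Proof.* Let $\mathcal G_k$ be the Godement resolution of the constant sheaf on $X_k$. It is flabby and functorial for continuous maps. Let $\partial_i:X_{k+1}\to X_k$ forget $p_i$. The differential $\partial=\sum(-1)^{i-1}\partial_i^*$ makes the complexes $(\pi_{k*}\mathcal G_k)^{\rm alt}$, $k\ge0$, into a double complex of flabby sheaves on $V$. Let $\mathcal K$ be its total complex.

Over $U$ only the term $k=0$ is present, so $\mathcal K|_U$ resolves $\mathbb Q_U$. Let $f\notin U$. By proper base change, the spectral sequence of the stalk $\mathcal K_f$ has first page $H^*((\operatorname{Sing}f)^k)^{\rm alt}$, with differential $\partial$. Fix $p\in\operatorname{Sing}f$. Pullback along $(p_1,\dots,p_k)\mapsto(p,p_1,\dots,p_k)$ preserves alternating classes and is a contracting homotopy for $\partial$. So $\mathcal K_f$ is acyclic.

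Thus $\mathcal K$ is a flabby resolution of $\mathbb Q_U$ extended by zero. Take sections with compact support and filter by $k$. ∎

**Lemma 2.** *If a finite set $Y\subset\mathbb P^2$ imposes independent conditions on forms of degree $n$, then forms of degree $2n+1$ realise arbitrary 1-jets at the points of $Y$.*

*Proof.* For $p\in Y$, choose $h$ of degree $n$ vanishing on $Y\setminus\{p\}$ but not at $p$. The forms $h^2\ell$, with $\ell$ linear, have zero 1-jet on $Y\setminus\{p\}$ and arbitrary 1-jet at $p$. ∎

For $Z\in B_k$ put
$$V_Z=\{f\in V:Z\subset\operatorname{Sing}f\},\qquad d(Z)=\dim V_Z.$$
Sections 3 and 4 prove the following.

**Proposition 3.** *For $k\ge4$, every level set of $d$ on $B_k$ is null.*

*Proof of the theorem.* By (1), column $k$ of $E_1$ is the compactly supported cohomology of $\{(f,Z):Z\in B_k,\ f\in V_Z\}$ with coefficients in $\varepsilon$. Over each level set of $d$ this space is a complex vector bundle. By Proposition 3, the Thom isomorphism and (N1), the columns with $k\ge4$ vanish.

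For $k\le3$, any $k$ points impose independent conditions on conics, so $d=21-3k$ by Lemma 2. Column $k$ is therefore $\Lambda^kH^*(\mathbb P^2)$, shifted up by $42-6k$. It has one basis element for each $k$-element subset $J\subset\{0,1,2\}$, in total degree $42-\sum_{j\in J}(5-2j)$. Since $H_c^{42-i}(U)$ is dual to $H^i(U)$, we list the basis elements by $i$:

| $k$ | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|
| $i$ | $0$ | $1,\ 3,\ 5$ | $4,\ 6,\ 8$ | $9$ |

These are the exponents of $(1+t)(1+t^3)(1+t^5)$. A differential raises $k$ and lowers $i$ by one, so the only possible differential goes from $i=5$ to $i=4$. In particular, the Betti numbers of $U$ satisfy $b_2=0$ and $b_3=1$.

The discriminant $U\to\mathbb C^*$ is homogeneous of positive degree. It gives a class in $H^1(U)$ that is nonzero on every fibre of $U\to U/\mathbb C^*$. By Leray–Hirsch, the Poincaré polynomial of $U$ is $1+t$ times that of $U/\mathbb C^*$, so $b_3\le b_2+b_4$. Hence $b_4\ne0$, and the differential vanishes. ∎

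## 3. Special configurations

We always have $d(Z)\ge\max(21-3k,0)$. Call $Z\in B_k$ **special** if the inequality is strict. We use three types of configuration.

* **Type A.** $Z$ consists of $a\ge4$ points on a line $\Gamma$ and $b\le3$ linearly independent points off $\Gamma$.
* **Type B.** All but $b\le1$ points of $Z$ lie on a reduced conic $\Gamma$, and $a\ge6$ of them are smooth points of $\Gamma$. If $\Gamma$ is a pair of lines, each line contains at least three of these $a$ points. The node may or may not belong to $Z$.
* **Type C.** $Z$ is the set of pairwise intersection points of curves of degrees $(1,2,2)$, $(1,1,1,2)$ or $(1,1,1,1,1)$. Any two of the curves meet transversally, and no three have a common point. The conics may be reducible. Here $k=8,9,10$ respectively.

**Lemma 4.** *Every special $Z$ has type A, B or C.*

*Proof.* We begin with two observations.

(i) *If $k\ge6$ and $Z$ lies on a conic, it has type A or B.* Indeed, it has type B unless all but at most two of its points are collinear, and then it has type A.

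(ii) *If $k\le7$ and $Z$ contains four collinear points or six points on a conic, it has type A or B.* If four points lie on a line, then either $Z$ has type A, or there are three collinear points off that line and (i) applies. If no four points are collinear, the conic through six of them shows that $Z$ has type B.

Now let $Z$ be special.

*Suppose $k\le6$.* By Lemma 2, $Z$ imposes dependent conditions on conics. For $k=6$ this means that $Z$ lies on a conic. For $k\le5$ it forces four points to be collinear, since otherwise, for each $p\in Z$, the other points can be covered by two lines missing $p$. So (ii) applies.

From now on let $k\ge7$, and choose $0\ne f\in V_Z$.

*Suppose $f$ has a repeated factor.* Then $f=q^2\ell$ or $f=\ell^2g$, with $\ell$ linear, $q$ quadratic and $g$ a reduced cubic. In the first case (i) applies. In the second case $Z$ has type A, because a reduced cubic is either a triangle or has at most two singular points.

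*Suppose $f$ is reduced*, with irreducible components of degrees $n_1,\dots,n_r$. Assign each point of $Z$ that lies on several components to one pair of components containing it. The pair $\{i,j\}$ receives at most $n_in_j$ points. Form a graph on $\{1,\dots,r\}$ by joining $i$ and $j$ when the pair receives fewer, and let $e$ be the number of edges. Unassigned points of $Z$ are singular points of the components, so

$$k\le\sum_i\binom{n_i-1}{2}+\sum_{i<j}n_in_j-e=5+r-e.$$

The graph therefore has at least $r-e\ge k-5$ connected components. Merge them into exactly $k-5$ groups. This writes the quintic as a union of curves $F_1,\dots,F_{k-5}$, where each pair $F_s,F_t$ has received $\deg F_s\cdot\deg F_t$ points of $Z$. By Bézout's theorem these points are all of $F_s\cap F_t$, and the intersection is transversal. No point was assigned twice, so no three of the $F_s$ have a common point.

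It remains to list the partitions of $5$ into $k-5$ parts. The degrees $(1,4)$ and $(2,3)$ occur for $k=7$, and then (ii) applies. The degrees $(1,1,3)$ occur for $k=8$. Then the two lines contain their common point and three further points of $Z$ each, so $Z$ has type B. The remaining partitions are those of type C, and there the pairwise intersections account for all $k$ points. ∎

Let $\lambda(Z)$ be the number of collinear four-element subsets of $Z$.

**Lemma 5.** *The functions $d$ and $\lambda$ take the following values. The triple $(k,d,\lambda)$ determines the row, and in types A and B it determines $b$.*

| type | $d$ | $\lambda$ |
|---|---|---|
| A, $a=4$ | $11-3b$ | $1$ |
| A, $a\ge5$ | $10-3b$ | $\binom a4$ |
| B, $a=6$ | $4-3b$ | $0$ or $2$ |
| B, $a\ge7$ | $3-3b$ | (not needed) |
| C | $1$ | $1,3,5$ for $k=8,9,10$ |

*Proof.* In types A and B, let $h$ be the equation of $\Gamma$. By Bézout's theorem, each element of $V_{Z\cap\Gamma}$ has the form $hg$. Such a product is singular along $Z\cap\Gamma$ exactly when $g$ vanishes at the $a$ smooth points.

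In type A this imposes $\min(a,5)$ conditions on the 15-dimensional space of quartics. In type B, a cubic through seven smooth points of $\Gamma$, at least three on each component, is divisible by $h$. Such seven points, and hence any six of them, impose independent conditions on the 10-dimensional space of cubics. This gives the values of $d$ for $b=0$.

The space $V_{Z\cap\Gamma}$ contains all quintics divisible by $h^2$. By Lemma 2, with $n=1$ in type A and $n=0$ in type B, these realise arbitrary 1-jets at the $b$ points off $\Gamma$. So those points lower $d$ by $3b$. A line not contained in $\Gamma$ contains at most three points of $Z$, which gives $\lambda$.

In type C, an irreducible component of degree $m$ of one of the curves contains at least $3m$ points of $Z$. By Bézout's theorem its equation divides every $f\in V_Z$, so $d=1$. Likewise, a line through four points of $Z$ is a component of this quintic. Each given line contains four points of $Z$, and a line in a given conic contains three. So $\lambda$ is the number of given lines.

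Finally, the first and fourth rows are singled out by $d\bmod3$. The other three are distinguished by $\lambda$, except when $\lambda=5$. In that case $k\le8$ in the second row and $k=10$ in the last. ∎

## 4. Proof of Proposition 3

Fix $k\ge4$. The functions $d$ and $\lambda$ are upper semicontinuous, and $B_k$ is null by (2). The nonspecial configurations form a single open level set of $d$. By (N1), it therefore suffices to show that each level set $S$ of $(d,\lambda)$ consisting of special configurations is null. By Lemmas 4 and 5, all members of $S$ belong to the same row of the table.

### Types A and B

The number $b$ is constant on $S$. The curve $\Gamma$ is the only curve of its degree containing at least $k-b$ points of $Z$. In type B this holds because any such conic shares with $\Gamma$ five points, no four of which are collinear. So the map $Z\mapsto\Gamma$ has a closed graph and a compact target, and is continuous. Since $b$ is constant, $Z\mapsto(\Gamma,Z\setminus\Gamma)$ is continuous as well. By (N2) it suffices to show that its fibres are null.

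Moving points of $Z$ within the smooth locus of $\Gamma$ changes neither $d$ nor $\lambda$. So if $\Gamma$ is a line or a smooth conic, a nonempty fibre is $B_a(\mathbb P^1)$ with $a\ge4$, which is null by (2).

If $\Gamma$ is a pair of lines, split the fibre into the closed part where $Z$ contains the node and the open part where it does not. Each part is a topological disjoint union of spaces $B_i(\mathbb C)\times B_j(\mathbb C)$ with $i,j\ge3$. These are null by (2) and the Künneth formula, so the fibre is null by (N1).

### Type C

Here $S$ is the set $C_k$ of all configurations of type C with $k$ points. The curves can be recovered from $Z$ as follows.

* The lines are those containing four points of $Z$.
* For $k=9$, the conic is the one through the six points that lie on only one of the three lines.
* For $k=8$, the conics are those through the four points off the line and a fifth point of $Z$.

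So the unordered set of curves is determined by $Z$ and depends continuously on it.

**Ten points.** Exchanging two of the five lines induces three transpositions of $Z$. Thus $\varepsilon$ is the sign system of the five lines. In the dual plane these are five points with no three collinear. They lie on a unique conic, which is smooth. The map from $C_{10}$ to the space of smooth conics has fibres $B_5(\mathbb P^1)$, so $C_{10}$ is null.

**Eight and nine points.** Let $W$ be the space of ordered triples $(L,Q,R)$ of curves of degrees $(1,2,2)$ as in type C. It is a double cover of $C_8$. Let $W_0$ be the closed subset where $Q$ is a pair of lines, and let $W_1$ be its complement. Adding the node of $Q$ to the eight points makes $W_0$ a triple cover of $C_9$. This does not change the sign system, since the added point is distinguished. By (N1) and (N3), it remains to show that $W_0$ and $W_1$ are null.

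Let $c\in\{0,1\}$. The group $G=\mathrm{PGL}_3(\mathbb C)$ moves every triple in $W_c$ to a normal form

$$L:\ z=0,\qquad Q:\ xy=cz^2,\qquad R:\ x^2+y^2+\alpha xy+\beta xz+\gamma yz+\delta z^2=0,$$

where $\delta=1$ if $c=0$. The coefficients scaled to $1$ are nonzero because $R$ misses $L\cap Q$ and, if $c=0$, the node of $Q$.

Let $N_c\subset W_c$ be the set of normal forms. The elements of $G$ carrying one normal form to another make up a finite group $D_c$, which preserves $N_c$. It is generated by the involution
$$\sigma:x\leftrightarrow y$$
together with $(x,y)\mapsto(ix,-iy)$ if $c=1$, or $(x,y)\mapsto(-x,y)$ if $c=0$. Thus $W_c=(G\times N_c)/D_c$, and

$$H_c^*(W_c;\varepsilon)=\big(H_c^*(G)\otimes H_c^*(N_c;\varepsilon)\big)^{D_c}.$$

The group $D_c$ acts on the connected group $G$ by translations, hence trivially on its cohomology. It therefore suffices to show that **$\sigma$ acts by $-1$ on $H_c^*(N_c;\varepsilon)$**.

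For $m=2,4$, let $K_m$ be the space of $m$-element subsets of $\mathbb C^*$ with product $1$. By (1), $H_c^*(K_m;\varepsilon)=H_c^*(T)^{\rm alt}$, where $T$ is the torus $t_1\cdots t_m=1$. Poincaré duality gives
$$H_c^{2(m-1)-j}(T)=\Lambda^jH_1(T).$$
Here $H_1(T)$ is the standard $(m-1)$-dimensional representation of $\mathfrak S_m$. Its exterior powers are irreducible, and only the top one is the sign representation. Hence

$$H_c^*(K_m;\varepsilon)\text{ is a line in the odd degree }m-1,\text{ on which }t\mapsto t^{-1}\text{ acts by }-1.\tag{3}$$

Now restrict the equation of $R$ to the other two curves.

* On $L=\{(u:1:0)\}$ it is $u^2+\alpha u+1$.
* If $c=1$, on $Q=\{(t:t^{-1}:1)\}$ it is $t^{-2}\big(t^4+\beta t^3+(\alpha+\delta)t^2+\gamma t+1\big)$.
* If $c=0$, on the two lines of $Q$, with $z=1$, it is $x^2+\beta x+1$ and $y^2+\gamma y+1$.

The only condition on a normal form is that these polynomials have simple roots. Passing to the roots gives

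$$N_1=K_2\times K_4,\qquad N_0=K_2\times(K_2\times K_2).$$

The system $\varepsilon$ is the tensor product of the sign systems of $L\cap Q$, $L\cap R$ and $Q\cap R$. The first of these is constant. So $H_c^*(N_c;\varepsilon)$ is a tensor product of three lines, and $\sigma$ acts on each by $-1$.

1. It transposes the two points of $L\cap Q$.
2. It acts by inversion on the factor $K_2$ that records $L\cap R$, so (3) applies.
3. If $c=1$, it acts by inversion on $K_4$, so (3) applies again. If $c=0$, it exchanges the factors of $K_2\times K_2$. Exchanging two pairs of points is an even permutation, while exchanging two classes of degree one gives the sign $-1$.

Thus $\sigma$ acts by $(-1)^3=-1$, and $W_0$ and $W_1$ are null. This proves Proposition 3, and with it the theorem. ∎

## References

[Ba] O. Banerjee, *Filtration of cohomology via symmetric semisimplicial spaces*, arXiv:1909.00458.

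[BG] A. S. Berdnikov and A. G. Gorinov, with an appendix by A. G. Gorinov and N. S. Konovalov, *Conical resolutions and cohomology of the moduli spaces of nodal hypersurfaces*, arXiv:1402.5946.

[Ch] K. A. Chandler, *Regularity of the powers of an ideal*, Comm. Algebra 25 (1997), 3773–3776.

[DH] R. Das and S. Howe, *Cohomological and motivic inclusion-exclusion*, arXiv:2204.04165.

[GM] V. Goryunov and D. Mond, *Vanishing cohomology of singularities of mappings*, Compositio Math. 89 (1993), 45–80.

[Go] A. G. Gorinov, *Real cohomology groups of the space of nonsingular curves of degree 5 in $\mathbb{CP}^2$*, Ann. Fac. Sci. Toulouse Math. (6) 14 (2005), 395–434; arXiv preprint, May 2001.

[Iv] B. Iversen, *Cohomology of Sheaves*, Springer, 1986.

[To1] O. Tommasi, *Rational cohomology of the moduli space of genus 4 curves*, arXiv:math/0312055.

[To2] O. Tommasi, *Stable cohomology of spaces of non-singular hypersurfaces*, arXiv:1311.2497.

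[Va] V. A. Vassiliev, *How to calculate homology groups of spaces of nonsingular algebraic projective hypersurfaces*, Proc. Steklov Inst. Math. 225 (1999), 121–140.

[Zh] A. Zheng, *Rational cohomology of the moduli space of trigonal curves of genus 5*, arXiv:2007.12150.
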